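\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\oU}{\overline{U}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Linearization along singular subvarieties]
{Linearization along singular subvarieties with unitary flat normal bundles}
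\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Ueda's linearization theorem to compact reduced local complete intersections of any dimension and codimension, with no restriction on the singularities, and to non-reduced Cartier divisors.
The normal bundle is assumed to satisfy a Brjuno condition.
If its monodromy is not virtually abelian, we also make a K\"ahler or a spectral gap assumption.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the linearization problem of Ueda theory for singular subvarieties.
Suppose that the local equations of a compact subvariety can be chosen so that their transitions are unitary matrices up to any prescribed order.
Can they be chosen so that the transitions are exactly unitary matrices?

Let $X$ be a complex manifold and $Z\subset X$ a compact connected reduced local complete intersection of dimension $d\geq 1$ and codimension $r\geq 1$, with ideal sheaf $I$.
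Assume that the normal bundle $N=(I/I^2)^*$ is unitary flat, and let $E$ be its flat extension to a neighborhood of $Z$.
The identity of $N$ is a section $\sigma_1$ of $E\otimes I/I^2$.
The pair $(Z,X)$ is \textit{of infinite type} if $\sigma_1$ lifts to a section of $E\otimes I/I^{m+1}$ for every $m$.
It is \textit{linearizable} if $\sigma_1$ lifts to a holomorphic section $s$ of $E\otimes I$ near $Z$.
In that case $Z$ is the zero scheme of $s$, and the local level sets of $s$ form a possibly singular foliation with unitary linear holonomy.

For non-singular $Z$ the problem has a long history.
After Arnol'd's work \cite{A} on elliptic curves, Ueda \cite[Theorem 3]{U1} proved that a curve of infinite type in a surface is linearizable when $N$ is torsion or Diophantine.
He also showed that some condition on $N$ is needed.
Koike \cite{K2} treated submanifolds of any codimension such that $N$ has finite monodromy, or becomes a Diophantine sum of line bundles on a finite covering.
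Gong and Stolovitch \cite{GS} gave a criterion in terms of the norms of the cohomological operators, and S.~Ogawa \cite{O} used a Brjuno condition for tubular neighborhoods of curves.
For a smooth hypersurface of a \textit{compact} K\"ahler manifold, Koike and Takakura \cite{KT} have removed the arithmetic condition.

Much less is known when $Z$ is singular.
Curves with nodes were studied in \cite{U2} and \cite{K1}.
Recently Koike \cite{K3} proved the linearization theorem for a reduced curve in a surface in two cases: when $N$ is torsion, and when $N$ is Diophantine and the curve is locally irreducible.
He also treated certain locally planar curves in threefolds with $N\cong L\oplus L$.
His method requires special coverings, which are not known to exist for general isolated singularities.
The extension to local complete intersections with isolated singularities is left open there \cite[\S 1, \S 6.2 and Question 6.5]{K3}.

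Our main result gives this extension, and the singularities need not be isolated.
Let $\Gamma\subset U(r)$ be the monodromy group of $N$, $G$ its closure, and $G^\circ$ the identity component of $G$.
The Brjuno condition is stated in Definition \ref{def:brjuno}.
For a line bundle it is the usual one, with torsion bundles included.

\begin{theorem}\label{thm:main}
Let $Z$ be a compact connected reduced local complete intersection in a complex manifold $X$, whose normal bundle is unitary flat and satisfies the Brjuno condition.
Assume one of the following:
\begin{itemize}
\item[(a)] each irreducible component of $Z$ is bimeromorphic to a compact K\"ahler manifold;
\item[(b)] $G^\circ$ is abelian.
\end{itemize}
If $(Z,X)$ is of infinite type, then it is linearizable.
\end{theorem}

Condition (a) holds if $Z$ is a curve, if $Z$ is projective, or if $X$ is K\"ahler.
Condition (b) holds for all hypersurfaces, and whenever $N$ is a sum of flat line bundles on a finite covering.
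The manifold $X$ need not be compact.
The Brjuno condition is vacuous for many non-abelian groups (Remark \ref{rmk:brjuno}).
For line bundles with cyclic monodromy it cannot be weakened (Example \ref{eg:sharp}).

In codimension one we can also allow multiplicities and a singular ambient space.

\begin{theorem}\label{thm:divisor}
Let $X$ be a connected normal complex space of dimension at least $2$, and $D$ an effective Cartier divisor with compact connected support $|D|$.
Let $F$ be a unitary flat line bundle near $|D|$ whose restriction to $|D|$ satisfies the Brjuno condition.
If $\cO_X(D)\otimes F^{-1}$ is trivial on $mD$ for every $m\geq 1$, then $\cO_X(D)\cong F$ on a neighborhood of $|D|$.
\end{theorem}

\begin{corollary}\label{cor:main}
In Theorem \ref{thm:divisor}, let $X$ be a manifold.
Then $|D|$ has a fundamental system of neighborhoods with real analytic Levi-flat boundaries, and $\cO_X(D)$ has a smooth Hermitian metric with semi-positive curvature.
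\end{corollary}

We deduce both theorems from the following one.
Put $S=[G^\circ,G^\circ]$, and fix a finite symmetric generating set $A$ of $\Gamma$.

\begin{theorem}\label{thm:CM}
Let $X$ be a reduced Cohen--Macaulay complex space of pure dimension $d+r$.
Let $Z$ be a compact connected reduced subspace of pure dimension $d$ whose ideal is locally generated by $r$ functions.
Assume that $N$ is unitary flat and satisfies the Brjuno condition, and that either {\rm (a)} or the following condition holds:
\begin{itemize}
\item[(c)] there is $\kappa>0$ such that $\max_{\gamma\in A}\|\gamma c-c\|\geq\kappa\|c\|$ for every vector $c$ of every finite-dimensional unitary representation of $G$ without non-zero $S$-fixed vectors.
\end{itemize}
If $(Z,X)$ is of infinite type, then it is linearizable.
\end{theorem}

Condition (b) implies (c), because $S$ is then trivial.
Condition (c) also holds if $G=SU(r)$ and the matrices in $\Gamma$ have algebraic entries \cite{BG}.

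We outline the proof.
The classical argument solves a Schr\"oder type equation for all local defining functions at once, in product coordinates.
Such coordinates do not exist at a singular point.
We use instead finite flat maps onto the product of a polydisc and a ball.
The polydisc is chosen so that its \textit{distinguished} boundary avoids the discriminant, which is possible whatever the dimension of the singular locus.
By the maximum principle, all non-linear estimates can then be made on transversals through smooth points of $Z$.
The key linear estimate (Proposition \ref{prop:osc}) says that a holomorphic $0$-cochain with small coboundary is close to a locally constant one, with a constant independent of the flat coefficient bundle.
Thus small divisors affect only the locally constant part of a correction.
That part does not interact with the variation of the complex structure of the nearby level sets.
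This allows us to double the order of the linearization at each step, as in Brjuno's scheme \cite{Brj}.

Section 2 contains the formal theory, the Brjuno condition, and two preliminary estimates.
In \S 3 we construct the charts, prove the key estimate, and prove Theorem \ref{thm:CM}.
In \S 4 we prove Theorems \ref{thm:main} and \ref{thm:divisor} and Corollary \ref{cor:main}.
Examples are given in \S 5.

We write $B_\rho\subset\C^r$ for the open ball of radius $\rho$, $\Delta_t\subset\C^d$ for the open polydisc with all radii equal to $t$, and $\T$ for the distinguished boundary of $\Delta_1$.
Representations are continuous, unitary and finite-dimensional.
For standard facts on complex spaces we refer to \cite{GR} and \cite{GuR}.

\section{Preliminaries}

In \S 2 and \S 3, $X$ and $Z$ are as in the first two sentences of Theorem \ref{thm:CM}, and $N$ is unitary flat.

\subsection{Review of the formal theory}\label{section:formal}

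Local generators of $I$ form a regular sequence.
Hence $I/I^2$ is locally free of rank $r$, and $I^n/I^{n+1}=\Sym^nN^*$.
We shrink $X$ so that it deformation retracts onto $Z$.
A representation $H$ of $G$ then defines a unitary flat bundle $\bH$ on $X$, whose global parallel sections form the space $H^G$.
Every holomorphic section of $\bH|_Z$ is parallel.
Indeed, its squared norm is plurisubharmonic, hence constant, and so its components in a parallel unitary frame are locally constant.

Let $V_n$ be the space of homogeneous polynomial maps $\C^r\to\C^r$ of degree $n$, with the action $(gP)(\xi)=gP(g^{-1}\xi)$ of $U(r)$.
Thus $\bV_n=E\otimes\Sym^nE^*$.
A local section $a$ of $\bV_n$ can be evaluated at a local section $w$ of $E$, and the result $a(w)$ is a local section of $E$.
If $w$ lifts $\sigma_1$, then $a\mapsto a(w)$ induces an isomorphism
\begin{equation}\label{eq:gr}
\bV_n|_Z\cong E\otimes I^n/I^{n+1},
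\end{equation}
which does not depend on $w$.
By a \textit{lift of order $m$} we mean a global section of $E\otimes I/I^{m+1}$ which lifts $\sigma_1$.

The next lemma is proved by the argument used for the well-definedness of the type in \cite[p.~588]{U1}, \cite[\S 3.2]{KO} and \cite[\S 3.2]{K2}.

\begin{lemma}\label{lem:lift}
If $(Z,X)$ is of infinite type, then every lift $\sigma$ of order $m$ extends to a lift of any order $m'\geq m$.
\end{lemma}

\begin{proof}
Take a lift $\sigma'$ of order $m'$.
Suppose that $\sigma'\equiv\sigma$ modulo $I^n$, where $2\leq n\leq m$.
By \eqref{eq:gr}, the class of $\sigma-\sigma'$ modulo $I^{n+1}$ is a holomorphic section $c$ of $\bV_n|_Z$.
It is parallel, and therefore extends to $X$.
Then $\sigma'+c(\sigma')$ is a lift of order $m'$ which agrees with $\sigma$ modulo $I^{n+1}$.
We conclude by induction on $n$.
\end{proof}

\subsection{The Brjuno condition}

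The group $\Gamma\cap G^\circ$ has finite index in $\Gamma$ and is dense in $G^\circ$.
Fix generators $\gamma_1,\dots,\gamma_q$ of it.
Let $\mathcal{X}_m$ be the finite set of \textit{non-trivial} characters $\chi\colon G^\circ\to U(1)$ for which there are $2\leq n\leq m$ and $0\neq P\in V_n$ with $gP=\chi(g)P$ for all $g\in G^\circ$.
Put
\[
\Omega(m)=\min\Bigl(\{1\}\cup\bigl\{\max_i|\chi(\gamma_i)-1|:\chi\in\mathcal{X}_m\bigr\}\Bigr)>0 .
\]

\begin{definition}\label{def:brjuno}
The bundle $N$, or the group $\Gamma$, satisfies \textit{the Brjuno condition} if
\[
\sum_{\nu\geq 1}2^{-\nu}\log\frac{1}{\Omega(2^\nu)}<\infty .
\]
\end{definition}

A change of generators changes $\Omega$ by a bounded factor, so the condition does not depend on them.

\begin{remark}\label{rmk:brjuno}
(1) Let $r=1$.
If $\Gamma$ is finite, the condition is vacuous.
If $\Gamma$ is infinite, $\Omega(m)$ is the minimum of $1$ and the numbers $\max_i|\gamma_i^n-1|$ for $1\leq n<m$.
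Suppose in the latter case that a finitely generated group $\Gamma'\subset U(1)$ contains $\gamma_1^e,\dots,\gamma_q^e$ for some $e\geq 1$.
Then $\Omega_{\Gamma'}(m)\geq C^{-1}\Omega_\Gamma(em)$ for a constant $C$.
Hence the Brjuno condition passes from $\Gamma$ to $\Gamma'$.

(2) The condition is vacuous if $G^\circ$ is semisimple.
It is also vacuous if $r\geq 2$ and $G\supset SU(r)$, since for $n\geq 2$ the $SU(r)$-module $\Sym^n\C^r$ is irreducible of dimension greater than $r$.
\end{remark}

The first part of the following proof is a weak form of the Solovay--Kitaev argument; see \cite{DN} and \cite{Do} for stronger bounds.

\begin{lemma}\label{lem:group}
There are constants $C,\beta>0$, depending only on $\Gamma$ and the chosen generators, with the following property.
Let $H$ be a sum of some of $V_2,\dots,V_m$, with a $U(r)$-invariant inner product.
Then, for every $c\in H$,
\[
\operatorname{dist}(c,H^G)\leq \frac{Cm^\beta}{\Omega(m)}\max_{\gamma\in A}\|\gamma c-c\| .
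\]
\end{lemma}

\begin{proof}
The group $S$ is compact, connected and semisimple.
Its subgroup $\Lambda=\Gamma\cap S$ is dense, because it contains the commutator subgroup of $\Gamma\cap G^\circ$.
Let $\ell(\ve)$ be the least integer such that the elements of $\Lambda$ of $A$-length at most $\ell(\ve)$ are $\ve$-dense in $S$ for the operator norm.
We first show that $\ell(\ve)\leq C\ve^{-\beta}$ for $0<\ve<1$.

Let $Y_1,\dots,Y_h$ be a basis of the Lie algebra $\mathfrak{s}$ of $S$.
The map $(X_i)\mapsto\sum[Y_i,X_i]$ from $\mathfrak{s}^h$ to $\mathfrak{s}$ is onto.
Take $\lambda_i\in\Lambda$ within $\eta^2$ of $\exp(\eta Y_i)$.
If $\eta>0$ is small, then $(X_i)\mapsto\sum(\Ad\lambda_i-1)X_i$ is onto and $\sum\|\Ad\lambda_i-1\|\leq 1/8$.
Fix such $\lambda_i$, and let $\ve$ be small.

Any $g\in S$ can be written as $\gamma\exp Y$, where $\gamma\in\Lambda$ has length at most $\ell(\ve)$ and $\|Y\|\leq 2\ve$.
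Write $Y=\sum(\Ad\lambda_i-1)X_i$ with $X_i=O(\ve)$.
Choose $\mu_i=\exp X_i'\in\Lambda$ of length at most $\ell(\ve)$ with $\|X_i'-X_i\|\leq 2\ve$.
Then
\[
\prod_i\lambda_i\mu_i\lambda_i^{-1}\mu_i^{-1}=1+\sum_i(\Ad\lambda_i-1)X_i'+O(\ve^2)
\]
lies within $\ve/4+O(\ve^2)$ of $\exp Y$.
Therefore $\ell(\ve/2)\leq(2h+1)\ell(\ve)+C$ for small $\ve$, which gives the claim.

Now decompose $H$ into the $G$-invariant orthogonal summands
\[
H^G,\qquad H^{G^\circ}\ominus H^G,\qquad H^S\ominus H^{G^\circ},\qquad H\ominus H^S .
\]
It suffices to bound $\|c\|$ when $c$ lies in one of the last three.
Put $\delta=\max_{\gamma\in A}\|\gamma c-c\|$.

On the second summand, $\Gamma$ acts through the finite group $G/G^\circ$ without fixed vectors.
Averaging gives $\|c\|\leq C\delta$.

The third summand is an orthogonal sum of eigenspaces of $G^\circ$ with characters in $\mathcal{X}_m$.
Hence $\Omega(m)^2\|c\|^2\leq\sum_i\|\gamma_ic-c\|^2\leq C\delta^2$.

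On the last summand the average of $gc$ over $S$ vanishes, so $\|gc-c\|\geq\|c\|$ for some $g\in S$.
The eigenvalues on $V_n$ of an element $g'\in U(r)$ are products of $n+1$ eigenvalues of $g'$ or of its inverse.
Thus $g'-1$ has norm at most $(m+1)\|g'-1\|$ on $H$.
Approximating $g$ within $1/(2m+2)$, we find $\gamma\in\Lambda$ of length at most $Cm^\beta$ with $\|\gamma c-c\|\geq\|c\|/2$.
Hence $\|c\|\leq Cm^\beta\delta$.
\end{proof}

\subsection{Flat bundles on compact manifolds}

The rank one case of the next lemma is a variant of Ueda's lemma \cite[Lemma 4]{U1} and of its $L^2$ versions in \cite{HK} and \cite{HKM}.
We write $\nabla=\partial+\db$ for the flat connection.

\begin{lemma}\label{lem:energy}
Let $M$ be a compact connected Hermitian manifold of dimension $d$.
There is a constant $C$ such that every smooth section $u$ of every unitary flat bundle on $M$ satisfies
\begin{equation}\label{eq:weak}
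\|\nabla u\|_{L^2}^2\leq C\bigl(\|\db u\|_{L^2}^2+\|\db u\|_{L^2}\|u\|_{L^2}\bigr).
\end{equation}
If $M$ is K\"ahler, or if the bundle has rank one, then
\begin{equation}\label{eq:strong}
\|\nabla u\|_{L^2}\leq C\|\db u\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
The choice of the metric $\omega$ affects only $C$.
By Gauduchon's theorem \cite{Ga} we may assume that $\partial\db\omega^{d-1}=0$.
By Stokes' formula, $\|\partial u\|_{L^2}^2-\|\db u\|_{L^2}^2$ is a fixed multiple of
\[
\int_M\langle\partial u,u\rangle\wedge\db\omega^{d-1}+\int_M\langle\db u,u\rangle\wedge\partial\omega^{d-1}.
\]
This vanishes if $\omega$ is K\"ahler.
In general we have $\langle\partial u,u\rangle=\partial|u|^2-\langle u,\db u\rangle$ and $\int_M\partial|u|^2\wedge\db\omega^{d-1}=0$.
This proves \eqref{eq:weak}.

It remains to treat line bundles.
Fix a space $\Theta$ of real closed $1$-forms which maps isomorphically onto $H^1(M,\mathbb{R})$.
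Given a flat line bundle $L$, the connections $\nabla+i\theta$ with small $\theta\in\Theta$ fill a neighborhood of $L$ in the compact group $\operatorname{Hom}(\pi_1(M),U(1))$.
So it suffices to prove \eqref{eq:strong} uniformly for these connections.

The operator $\db$ on sections has injective symbol.
Hence it has closed range as a map from the Sobolev space $W^{1,2}$ to $L^2$.
If $L$ is non-trivial, it has no non-zero holomorphic section, and so $\|u\|_{W^{1,2}}\leq C\|\db u\|_{L^2}$.
This inequality persists for small $\theta$.

Let $L$ be trivial.
Consider the real linear map
\[
(v,\theta)\longmapsto\db v+i\theta^{0,1}\qquad\Bigl(v\in W^{1,2},\ \int_Mv=0,\ \theta\in\Theta\Bigr).
\]
It has closed range, and we claim that it is injective.
If the image of $(v,\theta)$ is zero, then $v$ is smooth and $\theta=i\db v-i\partial\overline{v}$.
Since $d\theta=0$, the function $\operatorname{Re}v$ is pluriharmonic, hence constant.
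Then $\theta=-d\operatorname{Im}v$ is exact, so that $\theta=0$ and $v=0$.
The map is therefore bounded below.

Write $u=c+v$ with $c$ constant and $\int_Mv=0$.
After multiplying $u$ by a constant of modulus one, we may assume $c\geq 0$.
Then
\[
\|v\|_{W^{1,2}}+\|c\theta\|\leq C\|\db v+ic\theta^{0,1}\|_{L^2}
\leq C\|(\db+i\theta^{0,1})u\|_{L^2}+C\|\theta\|\,\|v\|_{L^2}.
\]
For small $\theta$ the last term can be absorbed.
The left hand side dominates $\|(d+i\theta)u\|_{L^2}$ up to a constant.
\end{proof}

\section{Finite charts and convergence of the linearization}

From now on, $C$ denotes constants which depend only on $(Z,X)$, on the flat structure, and on choices made once and for all.
They never depend on the representation $H$, the order $m$ or the radius $\rho$ which appear below.

\subsection{Finite charts}\label{section:charts}

We use the following elementary fact.
\begin{itemize}
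\item[$(*)$] For a non-zero germ $h\in\cO_{\C^d,0}$, there are arbitrarily small polydiscs centered at $0$ on whose distinguished boundary $h$ has no zero.
\end{itemize}
Indeed, take the radii $t^{b_1},\dots,t^{b_d}$, where the $b_i>0$ are linearly independent over $\mathbb{Q}$.
As $t\to 0$, one monomial of $h$ dominates the sum of all the others.

Let $x\in Z$.
Take a parallel unitary frame of $E$ near $x$ and a local lift $z$ of $\sigma_1$, regarded as a map to $\C^r$.
Its components generate $I$.
Take a holomorphic map $y$ to $\C^d$ such that $x$ is an isolated zero of $y|_Z$.
Then $\pi=(y,z)$ is finite at $x$.
Since $\cO_{X,x}$ is Cohen--Macaulay, it is a free module over $\cO_{\C^{d+r},0}$.
Choose a basis $e_1=1,e_2,\dots,e_\mu$.

Since $Z$ is reduced, the discriminant $\det(\operatorname{Tr}(e_ie_l))$ does not vanish identically on $\C^d\times\{0\}$.
Over a point where it does not vanish, $\pi$ is locally biholomorphic and the fiber consists of $\mu$ points.
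Apply $(*)$ to the discriminant, and rescale the components of $y$.
By compactness we obtain finitely many points $x_j\in Z$, neighborhoods $W_j$ on which $E$ has a parallel unitary frame, and finite flat maps
\[
\pi_j=(y_j,z_j)\colon W_j\longrightarrow\Delta_2\times B_{2R_j}
\]
with the following properties:
\begin{itemize}
\item $\pi_j^{-1}(0)=\{x_j\}$, and $z_j$ lifts $\sigma_1$ and generates $I$ on $W_j$;
\item $\pi_{j*}\cO_{W_j}$ is free, with a basis $e_{j1}=1,e_{j2},\dots,e_{j\mu_j}$;
\item $\pi_j$ is unramified over $\T\times\{0\}$;
\item the sets $U_j(1/2)$ cover $Z$, where $U_j(t)=\pi_j^{-1}(\Delta_t\times\{0\})$.
\end{itemize}
We take $x_1$ as the base point for the monodromy.

The map $U_j(t)\to\Delta_t$ is open and proper, and has only one point over $0$.
Hence $U_j(t)$ is connected.
For $t<2$, its closure is $\oU_j(t)=\pi_j^{-1}(\overline{\Delta}_t\times\{0\})$.
Put
\[
\Sigma_j=\pi_j^{-1}(\T\times\{0\}),\qquad Q_j=\pi_j^{-1}(\overline{\Delta}_1\times\overline{B}_{R_j}).
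\]

Let $h$ be a holomorphic map from $\{z_j=\zeta\}$ to a Hermitian vector space.
The maximum of $\|h\|$ on $\pi_j^{-1}(y,\zeta)$ is a plurisubharmonic function of $y$.
Therefore
\begin{equation}\label{eq:max}
\sup_{\pi_j^{-1}(\overline{\Delta}_1\times\{\zeta\})}\|h\|=\sup_{\pi_j^{-1}(\T\times\{\zeta\})}\|h\| .
\end{equation}

Let $H$ be a representation of $G$, and $a$ a holomorphic section of $\bH$ on $U_j(2)$.
In a parallel frame we can write $a=\sum_ie_{ji}\cdot(a^i\circ y_j)$, with unique holomorphic maps $a^i\colon\Delta_2\to H$.
The same formula defines an extension $\widetilde{a}$ of $a$ to $W_j$.
The map $a\mapsto\widetilde{a}$ is linear, respects direct sums of representations, and sends parallel sections to parallel sections.
For a plane curve this is interpolation along the fibers, as in \cite{K3}.

\begin{lemma}\label{lem:ext}
We have $\sup_{Q_j}\|\widetilde{a}\|\leq C\sup_{\Sigma_j}\|a\|$.
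\end{lemma}

\begin{proof}
For $y\in\T$, the matrix of the values of the $e_{ji}$ at the $\mu_j$ points of $\pi_j^{-1}(y,0)$ is invertible, and its inverse is bounded uniformly in $y$.
Hence $\|a^i\|\leq C\sup_{\Sigma_j}\|a\|$ on $\T$, and so on $\overline{\Delta}_1$.
The functions $e_{ji}$ are bounded on the compact set $Q_j$.
\end{proof}

\subsection{Test points and transversals}\label{section:test}

\begin{lemma}\label{lem:test}
For each ordered pair $(j,k)$ there is a compact set $\Sigma_{jk}\subset\oU_j(1)\cap U_k(1)$, possibly empty, with the following properties:
\begin{itemize}
\item[(i)] $\pi_j$ is locally biholomorphic at each point of $\Sigma_{jk}$;
\item[(ii)] $\Sigma_{jk}\supset\Sigma_j\cap\oU_k(1/2)$;
\item[(iii)] if $h$ is a holomorphic section of some $\bH$ on $U_j(2)\cap U_k(2)$, then $\|h\|\leq\sup_{\Sigma_{jk}}\|h\|$ on $\oU_j(3/4)\cap\oU_k(3/4)$.
\end{itemize}
\end{lemma}

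\begin{proof}
The points of $U_j(2)$ which lie over the discriminant of $\pi_j$ form a nowhere dense analytic subset $\mathcal{R}$.
Around each point of $\oU_j(3/4)\cap\oU_k(3/4)$, take an auxiliary chart as in \S\ref{section:charts} whose intersection with $Z$ lies in $U_j(1)\cap U_k(1)$.
The image of $\mathcal{R}$ in its polydisc is a proper analytic subset.
By $(*)$, we can choose the chart so that $\T$ misses this image.
Finitely many of the corresponding sets $U(1)$ cover $\oU_j(3/4)\cap\oU_k(3/4)$.
Let $\Sigma_{jk}$ be the union of their sets $\Sigma$ and of $\Sigma_j\cap\oU_k(1/2)$.
Then (i) and (ii) are clear, and (iii) follows from \eqref{eq:max}.
\end{proof}

A triple $(j,k,p)$ with $p\in\Sigma_{jk}$ is called a \textit{test point}.
By compactness there is $R>0$ such that each test point has a \textit{transversal}
\[
\iota=\iota_{j,p}\colon B_R\longrightarrow Q_j\cap Q_k,\qquad\iota(0)=p,\qquad\pi_j(\iota(\zeta))=(y_j(p),\zeta),
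\]
which is a holomorphic map.
Along $\iota$ we trivialize all flat bundles by the parallel frame on $W_j$.
By (ii), every point of $\Sigma_j$ belongs to some $\Sigma_{jk}$.
We take $R$ so small that $\pi_j$ is unramified over $\T\times B_R$.
Then
\begin{equation}\label{eq:sweep}
\pi_j^{-1}(\T\times B_\eta)=\bigcup_{p\in\Sigma_j}\iota_{j,p}(B_\eta)\qquad(0<\eta\leq R).
\end{equation}

\subsection{The oscillation estimate}

There is no small divisor in the following proposition.
There is also no loss of domain.
For the latter point we use nested coverings, as in \cite[p.~599]{U1}.

\begin{proposition}\label{prop:osc}
Assume {\rm (a)} or {\rm (c)}.
Let $H$ be a representation of $G$, and let $a_j$ be holomorphic sections of $\bH$ on the sets $U_j(2)$.
Let $c_j$ be the parallel section on $W_j$ with $c_j(x_j)=a_j(x_j)$, and put
\[
\ve=\max_{j,k}\sup_{\Sigma_{jk}}\|a_j-a_k\| .
\]
Then, for all $j$ and all $c\in H^G$,
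\begin{gather}
\sup_{\oU_j(1)}\|a_j-c_j\|\leq C\ve,\label{eq:osc1}\\
\max_{\gamma\in A}\|\gamma c_1-c_1\|\leq C\ve,\qquad\|c_j-c\|\leq\|c_1-c\|+C\ve .\label{eq:osc2}
\end{gather}
\end{proposition}

\begin{proof}
Let $\varpi\colon M\to Z$ be the disjoint union of resolutions of the irreducible components of $Z$.
In case (a) we take $M$ K\"ahler.
Fix a partition of unity $\{\chi_k\}$ on $M$ subordinate to $\{\varpi^{-1}U_k(1/2)\}$.
Omitting $\varpi^*$ from the notation, put
\[
u=\sum_k\chi_ka_k,\qquad\cE=\|\nabla u\|_{L^2(M)}+\ve .
\]
On $\varpi^{-1}U_j(3/4)$ we have $u-a_j=\sum_k\chi_k(a_k-a_j)$.
By Lemma \ref{lem:test} (iii), on this set
\begin{equation}\label{eq:u}
\|u-a_j\|\leq\ve,\qquad\|\db u\|\leq C\ve .
\end{equation}

\textit{Step 1. The inequalities \eqref{eq:osc1} and \eqref{eq:osc2} hold with $\cE$ in place of $\ve$.}

Cover $\varpi^{-1}\oU_j(1/2)$ by finitely many closed coordinate balls whose doubles lie in $\varpi^{-1}U_j(3/4)$.
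By the Poincar\'e inequality and \eqref{eq:u}, on each doubled ball $a_j$ is within $C\cE$ of a constant in the $L^2$ norm.
Since $a_j$ is holomorphic, it varies by at most $C\cE$ on the ball itself.
The constants do not depend on $H$, since the squared inequalities can be summed over an orthonormal basis.
The images of the balls are finitely many compact sets which cover the connected set $\oU_j(1/2)$.
Passing along chains of them, we get
\begin{equation}\label{eq:small}
\|a_j-c_j\|\leq C\cE\quad\text{on }\oU_j(1/2).
\end{equation}
Consequently
\begin{equation}\label{eq:cjk}
\|c_j-c_k\|\leq C\cE\quad\text{on }U_j(1/2)\cap U_k(1/2).
\end{equation}

Fix loops representing the elements of $A$, and paths from $x_1$ to each $x_j$.
Subdivide them into arcs, each lying in some $U_k(1/2)$.
Applying \eqref{eq:cjk} at the subdivision points gives \eqref{eq:osc2} with $\cE$.

Next, cover $\oU_j(1)$ by finitely many connected open sets $O\subset U_j(2)$, each of which meets $\oU_j(1)$ and lies in some $U_{l(O)}(1/2)$.
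We may assume that $l(O)=j$ for one of them.
The function $\|c_{l(O)}-c_j\|$ is constant on $O$.
By \eqref{eq:cjk}, its values on two intersecting sets differ by at most $C\cE$.
Since $\oU_j(1)$ is connected, all these values are at most $C\cE$.
Using \eqref{eq:cjk} once more, we obtain $\|c_k-c_j\|\leq C\cE$ on $\oU_j(1)\cap U_k(1/2)$ for every $k$.

Given $p\in\Sigma_j$, choose $k$ with $p\in U_k(1/2)$.
Then $p\in\Sigma_{jk}$, and at $p$
\[
\|a_j-c_j\|\leq\|a_j-a_k\|+\|a_k-c_k\|+\|c_k-c_j\|\leq C\cE .
\]
By \eqref{eq:max}, the same bound holds on $\oU_j(1)$.

\textit{Step 2. We have $\cE\leq C\ve$.}

In case (a), this follows from \eqref{eq:strong} and \eqref{eq:u}.

In case (c), we may treat the summands $H^S$ and $H\ominus H^S$ separately.
Suppose that $H=H^S$, so that $G^\circ$ acts through a torus.
On the finite unramified covering of $M$ associated with $G/G^\circ$, the bundle $\bH$ is an orthogonal sum of flat line bundles.
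We apply \eqref{eq:strong} to each of them and sum the squares.

Suppose that $H^S=0$.
By (c) and Step 1, $\|c_1\|\leq C\cE$, and then $\|c_j\|\leq C\cE$ for all $j$.
By \eqref{eq:u} and \eqref{eq:small}, $\|u\|\leq C\cE$ on $M$.
Now \eqref{eq:weak} gives $\cE^2\leq C(\ve^2+\ve\cE)$, and hence $\cE\leq C\ve$.
\end{proof}

\subsection{Doubling the order}

In the rest of \S 3 we assume the hypotheses of Theorem \ref{thm:CM}, including that $(Z,X)$ is of infinite type.

We first fix a radius $\rho_0$.
Let $a_j$, $c_j$ and $\ve$ be as in Proposition \ref{prop:osc}.
At a test point $(j,k,p)$, consider the Taylor expansion
\begin{equation}\label{eq:taylor}
(\widetilde{a}_j-\widetilde{a}_k)(\iota(\zeta))=\sum_\alpha\zeta^\alpha\Phi_\alpha,\qquad\Phi_\alpha\in H,\qquad\Phi_0=(a_j-a_k)(p).
\end{equation}
The section $c_j-c_k$ is constant along $\iota$.
By \eqref{eq:osc1} and Lemma \ref{lem:ext}, both $\widetilde{a}_j-c_j$ and $\widetilde{a}_k-c_k$ are bounded by $C\ve$ along $\iota$.
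Cauchy's inequalities give $\|\Phi_\alpha\|\leq C\ve(\sqrt{r}/R)^{|\alpha|}$ for $\alpha\neq 0$.
Hence we can fix $0<\rho_0<R/\sqrt{r}$, independently of $H$ and of the $a_j$, such that
\begin{equation}\label{eq:half}
\sum_{\alpha\neq 0}\rho_0^{|\alpha|}\|\Phi_\alpha\|\leq\frac{\ve}{2}
\end{equation}
at every test point.
We have $z_k(\iota(\zeta))=\zeta+O(|\zeta|^2)$ uniformly in the test point.
So we may also assume that
\begin{equation}\label{eq:start}
|z_k(\iota(\zeta))-\zeta|\leq\rho_0\qquad(\zeta\in B_{\rho_0}).
\end{equation}

\begin{definition}
A \textit{system of type $m$} is a family of holomorphic sections $w_j$ of $E$ on $W_j$ such that $w_j\equiv z_j$ modulo $I^2$, and $w_j\equiv w_k$ modulo $I^{m+1}$ on $W_j\cap W_k$.
Let $0<\rho\leq\rho_0$.
The system is \textit{$(m,\rho)$-controlled} if for every test point $(j,k,p)$ there is a holomorphic map $\tau\colon B_\rho\to B_{\rho_0}$ with $\tau(0)=0$ such that $\varphi=\iota\circ\tau$ satisfies
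\[
w_j(\varphi(\xi))=\xi,\qquad|w_k(\varphi(\xi))-\xi|\leq\frac{\rho}{m}\qquad(\xi\in B_\rho).
\]
\end{definition}

\begin{proposition}\label{prop:double}
There are constants $C_0\geq 1$ and $\beta_0>0$ with the following property.
If an $(m,\rho)$-controlled system exists, then a $(2m,\rho')$-controlled system exists, where
\[
\rho'=\Bigl(1-\frac{1}{2m}\Bigr)\Bigl(\frac{\Omega(2m)}{C_0m^{\beta_0}}\Bigr)^{1/m}\rho .
\]
\end{proposition}

\begin{proof}
Let $\{w_j\}$ be $(m,\rho)$-controlled.
We use the Hardy norm
\[
\|g\|^2=\sup_{t<1}\int_{|\xi|=1}|g(t\rho\xi)|^2\,d\xi
\]
on holomorphic maps $g\colon B_\rho\to\C^r$, where $d\xi$ is the invariant probability measure on the sphere.
Homogeneous polynomials of different degrees are orthogonal for this norm.
Multiplication by a bounded holomorphic function has norm at most the supremum of its modulus.
Let
\[
H=V_{m+1}\oplus\dots\oplus V_{2m},
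\]
with this norm, which is $U(r)$-invariant.

\textit{Step 1. Construction of the correction.}
The system defines a lift of order $m$.
By Lemma \ref{lem:lift}, it extends to a lift $\sigma$ of order $2m$.
For $n=m+1,\dots,2m$ we define successively a section $a_{j,n}$ of $\bV_n$ on $U_j(2)$.
It is the section which corresponds under \eqref{eq:gr} to the class of
\[
w_j-\sigma-\sum_{m<\nu<n}\widetilde{a}_{j,\nu}(w_j).
\]
Then $a_j=\sum_na_{j,n}$ is a section of $\bH$, and $\{w_j-\widetilde{a}_j(w_j)\}$ is a system of type $2m$.

Since $w_j-w_k\in E\otimes I^{m+1}$, every local holomorphic section $b$ of $\bH$ satisfies
\begin{equation}\label{eq:subst}
b(w_j)\equiv b(w_k)\pmod{I^{2m+1}}.
\end{equation}
It follows that
\begin{equation}\label{eq:cohom}
w_j-w_k\equiv(\widetilde{a}_j-\widetilde{a}_k)(w_j)\pmod{I^{2m+1}}.
\end{equation}

\textit{Step 2. The linear estimate.}
Define $\ve$ and $c_j$ for these $a_j$ as in Proposition \ref{prop:osc}.
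The number $\ve$ is finite, because the sets $\Sigma_{jk}$ are compact.
Fix a test point, and put $f=(w_j-w_k)\circ\varphi$.
Pull back \eqref{eq:cohom} by $\varphi$, and use \eqref{eq:taylor} and $w_j\circ\varphi=\mathrm{id}$.
We obtain
\[
\Phi_0(\xi)=f(\xi)-\sum_{\alpha\neq 0}\tau(\xi)^\alpha\Phi_\alpha(\xi)+O(|\xi|^{2m+1}).
\]
Thus $\Phi_0$ is the orthogonal projection of $f-\sum_{\alpha\neq 0}\tau^\alpha\Phi_\alpha$ to the polynomials of degree at most $2m$.
We have $|f|\leq\rho$ and $|\tau|<\rho_0$.
Hence \eqref{eq:half} gives
\[
\|(a_j-a_k)(p)\|=\|\Phi_0\|\leq\rho+\frac{\ve}{2}.
\]
Taking the supremum over all test points, we get $\ve\leq 2\rho$.

By \eqref{eq:osc2} and Lemma \ref{lem:group}, there is $c\in H^G$ with $\|c_j-c\|\leq Cm^\beta\rho/\Omega(2m)$ for all $j$.
Put
\[
b_j=\widetilde{a}_j-c,\qquad w_j'=w_j-b_j(w_j).
\]
By \eqref{eq:subst} applied to $c$, the system $\{w_j'\}$ is still of type $2m$.
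By \eqref{eq:osc1} and Lemma \ref{lem:ext},
\begin{equation}\label{eq:b}
\sup_{Q_j}\|b_j\|\leq\frac{Cm^\beta}{\Omega(2m)}\,\rho .
\end{equation}

\textit{Step 3. The new system is controlled.}
The scalar polynomials of degree at most $2m$ form a $U(r)$-invariant space of dimension at most $(2m+1)^r$.
On the sphere $|\xi|=\rho$, the diagonal of its reproducing kernel is constant and equal to this dimension.
Together with Bernstein's inequality on complex lines, this gives
\begin{equation}\label{eq:sup}
|P(\xi)|\leq e^2(2m+1)^{r/2}\|P\|\qquad\bigl(P\in H,\ |\xi|\leq(1+1/m)\rho\bigr).
\end{equation}

Fix a test point, and put $g_j=b_j(w_j)\circ\varphi$ and $g_k=b_k(w_k)\circ\varphi$.
The image of $\varphi$ lies in $Q_j\cap Q_k$, and $|w_j|,|w_k|\leq(1+1/m)\rho$ on it.
By \eqref{eq:b} and \eqref{eq:sup}, the three maps $f$, $g_j$ and $g_k$ are bounded on $B_\rho$ by $K\rho$, where
\[
K=\frac{Cm^{\beta+r}}{\Omega(2m)}\geq 1 .
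\]
Each of them vanishes to order at least $m+1$ at $0$.
Put
\[
\rho_1=(12mK)^{-1/m}\rho,\qquad\rho'=\Bigl(1-\frac{1}{2m}\Bigr)\rho_1 .
\]
By the Schwarz lemma,
\[
|f|,\ |g_j|,\ |g_k|\leq\frac{\rho_1}{12m}\quad\text{on }B_{\rho_1}.
\]

For $\xi\in B_{\rho'}$, the map $\zeta\mapsto\xi+g_j(\zeta)$ sends $B_{\rho_1}$ into a fixed smaller ball.
It is therefore a strict contraction for the Carath\'eodory distance \cite{EH}.
It has a unique fixed point $\psi(\xi)$, which is the limit of the iterates and so is holomorphic in $\xi$.
By uniqueness, $\psi(0)=0$.

Put $\tau'=\tau\circ\psi\colon B_{\rho'}\to B_{\rho_0}$ and $\varphi'=\iota\circ\tau'$.
Then $w_j'\circ\varphi'=\psi-g_j\circ\psi=\mathrm{id}$, and
\[
|(w_j'-w_k')\circ\varphi'|=|(f-g_j+g_k)\circ\psi|\leq\frac{\rho_1}{4m}\leq\frac{\rho'}{2m}.
\]
Thus $\{w_j'\}$ is $(2m,\rho')$-controlled.
\end{proof}

\subsection{Proof of Theorem \ref{thm:CM}}

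By \eqref{eq:start}, the system $\{z_j\}$ is $(1,\rho_0)$-controlled.
Proposition \ref{prop:double} gives a $(2^\nu,\rho^{(\nu)})$-controlled system $\{w_j^{(\nu)}\}$ for each $\nu\geq 0$.
The radii decrease to
\[
\rho_\infty=\rho_0\prod_{\nu\geq 0}(1-2^{-\nu-1})\Bigl(\frac{\Omega(2^{\nu+1})}{C_02^{\nu\beta_0}}\Bigr)^{2^{-\nu}},
\]
which is positive by the Brjuno condition.

Let $\tau$ be the map attached to any $\nu$ and any test point.
Since $w_j^{(\nu)}\equiv z_j$ modulo $I^2$, the differential of $\tau$ at $0$ is the identity.
The Schwarz lemma gives
\[
|\tau(\xi)-\xi|\leq\frac{2\rho_0|\xi|^2}{\rho_\infty^2}\qquad(\xi\in B_{\rho_\infty}).
\]
Put $\eta=\rho_\infty^2/(16\rho_0)$.
Then $|\tau(\xi)-\xi|\leq\eta/2$ on $B_{2\eta}$, and the fixed point argument used above shows that $\tau(B_{2\eta})\supset B_\eta$.
Since $w_j^{(\nu)}\circ\iota\circ\tau=\mathrm{id}$, it follows that $|w_j^{(\nu)}|\leq 2\eta$ on $\iota(B_\eta)$.
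By \eqref{eq:sweep} and \eqref{eq:max},
\[
|w_j^{(\nu)}|\leq 2\eta\quad\text{on }O_j=\pi_j^{-1}(\Delta_1\times B_\eta)
\]
for all $\nu$.
The open sets $O_j$ cover $Z$, including its singular points.

By Montel's theorem for reduced spaces, we may pass to a subsequence such that, for every $j$, $w_j^{(\nu)}$ converges on $O_j$ to a holomorphic section $s_j$.
The sections of a coherent subsheaf of $E$ form a closed subspace for locally uniform convergence.
Hence $s_j\equiv z_j$ modulo $I^2$, and $s_j\equiv s_k$ modulo $I^n$ for every $n$.
By Krull's intersection theorem, $s_j$ and $s_k$ have the same germ at each point of $Z\cap O_j\cap O_k$.
They therefore glue to a section $s$ of $E\otimes I$ on a neighborhood of $Z$, and $s$ lifts $\sigma_1$.
\qed

\medskip
Two cases are not covered by our results.

\begin{problem}
Does Theorem \ref{thm:CM} hold when neither (a) nor (c) is assumed?
Does it hold for non-reduced $Z$ of codimension $r\geq 2$?
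\end{problem}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:divisor}}

\subsection{Proof of Theorem \ref{thm:main}}
A manifold is Cohen--Macaulay, and (b) implies (c).
So Theorem \ref{thm:CM} applies.
\qed

\subsection{Proof of Theorem \ref{thm:divisor}}
We make the divisor reduced by a branched covering.
The covering space is singular in general, which is the reason for allowing singular $X$ in Theorem \ref{thm:CM}.
Put $L=\cO_X(D)\otimes F^{-1}$.
We shrink $X$ around $|D|$ whenever necessary.

We first note how the monodromy changes under a proper surjective map $Z'\to Z''$ of connected complex spaces.
A flat bundle on $Z''$ defines a connected Galois covering of $Z''$ whose group is the monodromy group.
The index of the monodromy group of the pulled back bundle is the number of components of the pulled back covering.
This number is $1$ if the fibers of $Z'\to Z''$ are connected.
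It is finite if the map is finite and open and $Z''$ is compact, since each component then maps onto the original covering.

\textit{Step 1. Reduction to normal crossings.}
Take a resolution of $X$ on which the pull-back of $D$ has simple normal crossing support.
Since $X$ is normal, the fibers are connected.
So the support remains connected, and the monodromy group $\Gamma$ of $F$ on it is unchanged.
The formal hypothesis pulls back.
A trivialization of the pull-back of $L$ near the support descends to $X$ by normality.
We may therefore assume that $X$ is smooth and that $D=\sum b_iD_i$ has simple normal crossing support.
Let $b$ be a common multiple of the $b_i$.

Fix a trivialization $\lambda_0$ of $L$ on the reduced space $|D|$, and local frames $\ell_j$ of $L$ which extend $\lambda_0$.
Their transition functions are equal to $1$ on $|D|$.
The principal $b$-th roots of these functions define a line bundle $L_1$ with local frames $\ell_j^{1/b}$, and $L_1^b=L$.

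A trivialization of $L$ on $mD$ restricts to a constant multiple of $\lambda_0$ on $|D|$.
After rescaling, it has the form $h_j\ell_j$ with $h_j=1$ on $|D|$.
Then the sections $h_j^{1/b}\ell_j^{1/b}$ define a trivialization $\lambda^{(m)}$ of $L_1$ on $mD$.
Its restriction to $|D|$ does not depend on $m$.

\textit{Step 2. The covering.}
Choose a torsion-free subgroup $\Gamma_2\subset\Gamma$ of finite index, and let $X_2\to X$ be the corresponding finite unramified covering.
We keep the same letters for pulled back bundles.
Since $\Gamma_2$ is free abelian, the inclusion $\Gamma_2\to U(1)$ is the $b$-th power of a homomorphism.
This gives a unitary flat line bundle $F_1$ on $X_2$ with $F_1^b=F$.
Its monodromy group contains $\Gamma_2$, and is trivial if $\Gamma$ is finite.

On $X_2$ we have $\cO(D)=(F_1\otimes L_1)^b$.
Let $s_D$ be the canonical section of $\cO(D)$.
Let $Y$ be the normalization of the hypersurface $\{t^b=s_D\}$ in the total space of $F_1\otimes L_1$, and put $Z=\{t=0\}\subset Y$.
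The space $Y$ has quotient singularities \cite[\S 3]{EV}, and so it is Cohen--Macaulay.

Over a general point of $D_i$, the hypersurface has the equation $t^b=x^{b_i}$, where $x$ is a local coordinate defining $D_i$.
Its branches are $x=\zeta t^{b/b_i}$ with $\zeta^{b_i}=1$, and $t$ is a coordinate on each of them.
Thus $Z$ is generically reduced.
As a Cartier divisor in $Y$ it is Cohen--Macaulay, and hence reduced.

\textit{Step 3. Linearization and descent.}
Let $I$ be the ideal of $Z$ in $Y$.
For each $m$, the quotient $t/\lambda^{(m)}$ is a section of $F_1\otimes I/I^{m+1}$.
Its class modulo $I^2$ does not depend on $m$, and identifies the normal bundle of $Z$ with $F_1|_Z$.
Therefore each connected component of $Z$ is of infinite type.

The map $Y\to X_2$ is finite and open.
So the monodromy group $\Gamma'$ of $F_1$ on a component of $Z$ has finite index in the monodromy group of $F_1$ on $X_2$.
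If $\Gamma$ is finite, then $\Gamma'$ is trivial.
Otherwise, $\Gamma'$ contains the $e$-th powers of all elements of $\Gamma$, for some $e\geq 1$.
In both cases $\Gamma'$ satisfies the Brjuno condition, by Remark \ref{rmk:brjuno} (1).

Apply Theorem \ref{thm:CM}, with $r=1$, to each component.
We get a section $s$ of $F_1$ near $Z$ with $s\equiv t/\lambda^{(1)}$ modulo $I^2$.
Then $(t/s)^b$ is a holomorphic section of $L$ near $Z$, and it equals the pull-back of $\lambda_0$ on $Z$.
Its trace under the finite map $Y\to X$ is a holomorphic section of $L$ near $|D|$, which equals $\deg(Y/X)\cdot\lambda_0$ on $|D|$.
This section trivializes $L$ on a neighborhood of $|D|$.
\qed

\subsection{Proof of Corollary \ref{cor:main}}
By Theorem \ref{thm:divisor}, $F$ has a section $s$ with divisor $D$ on a neighborhood of $|D|$.
After shrinking this neighborhood, the sets $\{|s|<t\}$ with small $t$ are relatively compact and form a fundamental system of neighborhoods.
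Near each point of $|D|$, the critical points of $s$ in a parallel frame lie in $\{s=0\}$.
Hence $\{|s|=t\}$ is a non-singular real analytic Levi-flat hypersurface for small $t>0$.

The construction of the metric is the usual one (cf.\ \cite{Bru}).
Fix a small $t$.
Take a smooth concave function $\chi$ on $\mathbb{R}$ with $\chi(x)=x$ for $x\ll 0$, which is constant for $x\geq\log t^2$.
Define a metric $h$ on $\cO_X(D)$ by $\log|s_D|_h^2=\chi(\log|s|^2)$, extended by a constant outside $\{|s|<t\}$.
It is smooth and flat near $|D|$.
Elsewhere its curvature is $-i\partial\db\chi(\log|s|^2)\geq 0$, because $\log|s|^2$ is pluriharmonic.
\qed

\section{Some examples}

The first example adapts Ueda's suspension \cite[\S 5.4]{U1} to singular curves.
It shows that the arithmetic condition is sharp for cyclic monodromy.

\begin{example}\label{eg:sharp}
Let $f$ be a proper holomorphic map from a smooth surface onto a disc, with reduced connected central fiber $Z$.
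Assume that the regular part of $Z$ contains an annulus whose core does not separate $Z$.
For instance, $Z$ can be any irreducible plane curve of positive geometric genus, taken as a member of a general pencil, or a cycle of rational curves.

Near a slightly smaller annulus, $f$ is the projection $(x,\xi)\mapsto\xi$ of a product.
Cut along the core, and glue again by $(x,\xi)\mapsto(x,h(\xi))$, where
\[
h(\xi)=e^{2\pi i\alpha}\xi+\xi^2,\qquad\alpha\in\mathbb{R}\setminus\mathbb{Q}.
\]
We obtain a germ of a smooth surface $X$ along $Z$.
The normal bundle is unitary flat, and $\Gamma$ is generated by $e^{2\pi i\alpha}$.
The Brjuno condition for $\Gamma$ means that $\alpha$ is a Brjuno number.

There is a formal series $\widehat{\psi}(\xi)=\xi+\cdots$ with $\widehat{\psi}\circ h=e^{2\pi i\alpha}\widehat{\psi}$.
The truncations of $\widehat{\psi}\circ f$ are lifts of all orders, so $(Z,X)$ is of infinite type.
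These lifts are unique, because $H^0(Z,N^{-n})=0$ for $n\geq 1$.
Hence $(Z,X)$ is linearizable only if $\widehat{\psi}$ converges.
By Yoccoz's theorem on the quadratic polynomial \cite{Y}, this happens only if $\alpha$ is a Brjuno number.
\end{example}

In the next example the singularities are not isolated, and the formal hypothesis holds automatically.

\begin{example}
Let $Z=C_1\times\dots\times C_d$, where $d\geq 2$ and each $C_i$ is a cycle of rational curves.
Its singular locus has dimension $d-1$.
Since $\pi_1(Z)=\mathbb{Z}^d$, a unitary flat bundle on $Z$ is a sum $N=L_1\oplus\dots\oplus L_r$ of flat line bundles.
A non-trivial unitary flat line bundle on $C_i$ has no section and has Euler characteristic zero, so it has no cohomology.
By the K\"unneth formula, a non-trivial unitary flat line bundle on $Z$ has no cohomology either.

Assume that $N$ satisfies the Brjuno condition, and that $L_\lambda\otimes L_1^{-\alpha_1}\otimes\dots\otimes L_r^{-\alpha_r}$ is non-trivial for all $\lambda$ and all multi-indices $\alpha$ with $|\alpha|\geq 2$.
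Then $H^1(Z,\bV_n|_Z)=0$ for $n\geq 2$.
By \eqref{eq:gr}, every embedding of $Z$ in a complex manifold with normal bundle $N$ is of infinite type.
By Theorem \ref{thm:main}, every such embedding is linearizable.
Embeddings of this kind exist for $r=d$, as one sees by taking products of the surfaces of Example \ref{eg:sharp} with Brjuno numbers $\alpha$.
\end{example}

\begin{example}
Let $Z$ be a compact connected reduced curve which is a local complete intersection in a complex manifold $X$ of dimension $r+1\geq 3$.
Assume that $N$ is unitary flat and that the closure of its monodromy group contains $SU(r)$.
Condition (a) holds, and the Brjuno condition is vacuous by Remark \ref{rmk:brjuno} (2).
Thus $(Z,X)$ is linearizable if and only if it is of infinite type.
In particular, the phenomenon of Example \ref{eg:sharp} does not occur for such normal bundles, whatever the singularities of $Z$.
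\end{example}

\end{document}
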